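\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[textheight=21cm,textwidth=6.0in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\II}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ZZ}{\mathbb Z/2\mathbb Z}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\side}{side}

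\title[The isomorphism problem for generalized cactus groups]{The isomorphism problem for generalized cactus groups of $2$-spherical Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isomorphism problem for the generalized cactus groups of Coxeter systems of finite rank with no label $\infty$. For irreducible systems, two such groups are isomorphic exactly when their defining presentations differ by a renaming of the generators. A simply laced diagram is determined by its generalized cactus group.

The main step is a rigidity theorem for irreducible systems of rank at least four. Modulo the center and one conjugation, every isomorphism sends the generators indexed by vertices to standard generators. We deduce that the outer automorphism group is finite, and we compute it in the simply laced finite and affine types. Examples show that the bound on the rank is sharp and that the rank is not an invariant in general.
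\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a Coxeter system of finite rank. Adapting a term from \cite{CarrDevadoss}, we call a nonempty subset $I\subseteq S$ a \emph{tube} if it is connected in the Coxeter diagram and generates a finite subgroup $W_I$. Write $\II(S)$ for the set of tubes and $\omega_I$ for the longest element of $W_I$. Two subsets of $S$ are \emph{orthogonal}, written $I\perp J$, if they are disjoint and no edge joins them. Two distinct tubes are \emph{compatible} if they are nested or orthogonal. For compatible tubes, put $J*I=\omega_JI\omega_J^{-1}$ if $I\subset J$, and $J*I=I$ otherwise. The \emph{generalized cactus group} of $(W,S)$ is
\begin{equation}\label{eq:presentation}
 C_W=\bigl\langle \sigma_I\ (I\in\II(S))\ \big|\ \sigma_I^2=1,\ \
 \sigma_I\sigma_{I*J}=\sigma_J\sigma_{J*I}\ \text{ for compatible }I,J\bigr\rangle .
\end{equation}
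In type $A_{n-1}$, this is the cactus group $J_n$ of Henriques and Kamnitzer \cite{HK}.

These groups arose from blow-ups of reflection tilings \cite{DJS03}, and they act on Kazhdan--Lusztig cells \cite{Losev,Bonnafe}. They are examples of mock reflection groups \cite{Scott}, trickle groups \cite{BGP}, and quandle products \cite{GenevoisQuandle}. Their Cayley graphs are median, which has made them accessible to geometric methods \cite{Genevois}. Recently, Junseok Kim classified the finite groups that embed into $C_W$ \cite{Kim}, and Jan Kim and Junseok Kim found the maximal rank of a free abelian subgroup when $W$ is finite \cite{KimKim}. Both results extract information about the diagram from the abstract group. They lead to the isomorphism problem: exactly how much of $(W,S)$ does $C_W$ remember?

For Coxeter groups, the corresponding problem has a long history. The right-angled case is due to Green and Radcliffe \cite{Green,Radcliffe}, and the general case has just been settled by Fioravanti \cite{Fioravanti}. A central role is played by the \emph{$2$-spherical} systems, those with $m_{st}<\infty$ for all $s,t\in S$. Infinite irreducible $2$-spherical Coxeter groups are strongly rigid \cite{CM,FHM} and have finite outer automorphism groups \cite{HRT}. These results do not pass to $C_W$, since the kernel of $C_W\to W$ need not be preserved by isomorphisms. We know of no earlier solution of the isomorphism problem for these groups beyond the case where $C_W$ is a right-angled Coxeter group.

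In this paper, we solve the problem for all $2$-spherical systems. This class contains every finite system, every simply laced system, and every irreducible affine system other than $\widetilde A_1$. A \emph{tube isomorphism} is a bijection $\beta$ between two sets of tubes such that $\beta$ and $\beta^{-1}$ preserve compatibility and $\beta(J*I)=\beta(J)*\beta(I)$. It is a renaming of the generators that identifies the two presentations.

\begin{maintheorem}\label{thm:A}
Let $(W,S)$ and $(W',S')$ be irreducible $2$-spherical Coxeter systems of finite rank. The following are equivalent:
\begin{enumerate}
\item $C_W\cong C_{W'}$;
\item there is a tube isomorphism $\II(S)\to\II(S')$.
\end{enumerate}
\end{maintheorem}

Corollary~\ref{cor:reducible} covers reducible systems. In particular, \emph{two simply laced Coxeter systems of finite rank have isomorphic generalized cactus groups if and only if their diagrams are isomorphic}. With other labels, even the rank can change (Example~\ref{ex:rank}). We prove nothing about diagrams with a label $\infty$. Theorem~\ref{thm:A} fails for them, since types $A_2$ and $\widetilde A_1$ both give the infinite dihedral group.

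Theorem~\ref{thm:A} rests on a description of all isomorphisms. Call a tube $I$ \emph{central} if $\omega_I$ is central in $W_I$. Let $(W,S)$ be irreducible. If $S$ is itself a central tube, then $C_W=G_W\times\langle\sigma_S\rangle$, where $G_W$ is generated by the remaining $\sigma_I$. In all other cases, put $G_W=C_W$. We write $\sigma_s$ for $\sigma_{\{s\}}$.

\begin{maintheorem}\label{thm:B}
Let $(W,S)$ and $(W',S')$ be irreducible $2$-spherical Coxeter systems of finite rank at least four, and let $\varphi:G_W\to G_{W'}$ be an isomorphism.
\begin{enumerate}
\item There are $k\in G_{W'}$ and central tubes $T_s$ such that $k\varphi(\sigma_s)k^{-1}=\sigma_{T_s}$ for every $s\in S$.
\item The tube $T_s$ is a single vertex, unless all labels at $s$ are even and $T_s$ has type $B_n$ with $n\geq3$, $F_4$, $H_3$, or $H_4$.
\item The group $\Out(C_W)$ is finite.
\end{enumerate}
\end{maintheorem}

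The proof takes place in the median Cayley graph. Only the generators indexed by central tubes act as reflections, so most hyperplanes are not fixed sets of involutions. We use coarse separation instead. The involution $\sigma_s$ exchanges the two sides of a hyperplane on which it has bounded displacement. For adjacent $s,t$, the involution $\sigma_{\{s,t\}}$ exchanges the two sides of a hyperplane on which $\sigma_s\sigma_t$ has bounded displacement. Both properties pass through $\varphi$. The first allows us to show that $\varphi(\sigma_s)$ is a reflection. The second allows us to show that the hyperplanes of $\varphi(\sigma_s)$ and $\varphi(\sigma_t)$ touch. The Helly property then produces $k$.

Recognizing reflections by coarse separation is an idea of Charney--Davis \cite{CD} and Caprace--Przytycki \cite{CP}. Our way of pushing paths to infinity is related to the filters of \cite{MRT}. The last step of Theorem~\ref{thm:A} passes to the abelianization, as in the right-angled case \cite{Radcliffe}.

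Section~\ref{sec:prelim} sets up the geometry, and Section~\ref{sec:rays} studies connectivity far from a convex set or a fixed set. Section~\ref{sec:pairs} treats pairs of adjacent generators. Section~\ref{sec:images} proves the first two parts of Theorem~\ref{thm:B}, and Section~\ref{sec:iso} proves Theorem~\ref{thm:A}. Section~\ref{sec:out} deals with automorphisms and ends with examples.

\section{Preliminaries and frames}\label{sec:prelim}

\subsection{Tubes}
In Sections~\ref{sec:prelim}--\ref{sec:images}, all Coxeter systems are irreducible and $2$-spherical, of finite rank at least four. We write $G=G_W$ and let $\II$ index its generators. From now on, a tube is a member of $\II$, so $S$ is a tube only if it is non-central. We identify a vertex $s$ with $\{s\}$. The \emph{rank} of a tube is its cardinality, and $\omega_J$ also denotes the induced automorphism of the diagram on $J$. The centralizer of $g$ in $G$ is denoted by $C(g)$.

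The classification of finite Coxeter groups gives the following; see \cite[Remark~3.1.2]{DJS03}.
\begin{itemize}
\item[(T1)] The non-central tubes have type $A_n$ with $n\geq2$, $D_n$ with $n$ odd, $E_6$, or $I_2(p)$ with $p$ odd. For these, $\omega_J$ is the unique nontrivial diagram automorphism. Those of rank at least three are simply laced.
\item[(T2)] If a central tube $I$ of rank at least two lies in a non-central tube $J$, then $I$ has type $D_{2n}$, and $\omega_J$ preserves $I$ and acts nontrivially on it.
\end{itemize}

For a connected set $I$ and $y\in S\setminus I$, let $I[y]=I\cup\{y\}$ if $y$ is adjacent to $I$, and $I[y]=\{y\}$ otherwise. By $2$-sphericity, the set $\Lambda(s)=\{s[y]:y\neq s\}$ consists of tubes compatible with $s$.

\begin{lemma}\label{lem:contract}
\leavevmode
\begin{enumerate}
\item Let $K$ be a tube with $K\perp I$ or $K\supsetneq I$, and let $y\notin K$ be adjacent to $K$. Then $y\notin I$, and $I[y]$ is neither nested with $K$ nor orthogonal to it.
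\item The incompatibility graph on $\Lambda(s)$ is connected. Every tube other than $s$ and $S$ is incompatible with some member of $\Lambda(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. The tubes $s[y]$ and $s[y']$ are incompatible if $y,y'$ are adjacent to each other or both adjacent to $s$. This gives connectedness. A tube $K\neq s,S$ compatible with $s$ is handled by (1). Otherwise, $K$ avoids $s$ and contains a neighbor $t$ of $s$. If $K\neq t$, use $s[t]$. If $K=t$, use $s[y]$ for a third vertex $y$ adjacent to $s$ or $t$.
\end{proof}

\subsection{Hyperplanes and involutions}
Let $X$ be the Cayley graph of $G$ for the generators $\sigma_I$. It is median. Two edges at a vertex span a square exactly when their tubes are compatible, and the squares are given by \eqref{eq:presentation}; see \cite[Section~2.3]{Kim}. When $S$ is central, the Cayley graph of $C_W$ is the product of $X$ and an edge, so these statements apply to $X$ as well.

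The \emph{carrier} $N(K)$ of a hyperplane $K$ is the set of endpoints of its dual edges. We say that $K$ is \emph{adjacent} to the vertices of $N(K)$. Distinct hyperplanes \emph{osculate} if their carriers meet and they do not cross. We freely use the following standard facts. Carriers and halfspaces are convex. Finitely many pairwise intersecting convex sets have a common vertex (the Helly property). Crossing hyperplanes span a square at every vertex adjacent to both. Hyperplanes with disjoint carriers are separated by a third hyperplane.

An infinite path \emph{leaves} $K$ if it starts at a vertex of $N(K)$, its first hyperplane osculates with $K$, and its consecutive hyperplanes osculate. Its distance from $N(K)$ then tends to infinity.

Let $\Sep(z,z')$ be the set of hyperplanes separating $z$ from $z'$. An element \emph{inverts} $K$ if it preserves $K$ and exchanges its sides. Let $\Inv(g)$ be the set of hyperplanes inverted by $g$.

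\begin{lemma}\label{lem:inv}
Let $g$ be an involution, and let $v$ minimize $d(v,gv)$ in a $g$-invariant convex set. Then $\Sep(v,gv)=\Inv(g)$, and these hyperplanes span a cube at $v$. If $g'$ is an involution commuting with $g$, then each member of $\Inv(g)$ crosses or equals each member of $\Inv(g')$.
\end{lemma}
\begin{proof}
The set $\Sep(v,gv)$ is $g$-invariant and contains $\Inv(g)$. A member adjacent to $v$ is inverted, since crossing it would otherwise decrease the displacement. A member $L$ that is not adjacent to $v$ lies beyond such an inverted hyperplane $K$. Then $gL$ lies on the side of $K$ containing $v$ and cannot separate $v$ from $gv$. So all members are adjacent to $v$, and hence they pairwise cross.

If $K\in\Inv(g)$ and $L\in\Inv(g')$ were disjoint, then $L$ and $gL$ would be disjoint members of $\Inv(g')$.
\end{proof}

Since $G$ acts freely on vertices, $\Inv(g)$ is nonempty. It is finite, so each of its members is preserved by a finite-index subgroup of $C(g)$.

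\subsection{Types of hyperplanes}
For $v\in N(K)$, the \emph{type} $K_v$ is the tube $I$ such that the edge $(v,v\sigma_I)$ is dual to $K$. The involution $v\sigma_Iv^{-1}$ is the \emph{flip} of $K$ at $v$, and it inverts $K$. If $J$ is compatible with $K_v$, the defining square gives
\[
 K_{v\sigma_J}=J*K_v .
\]
Hence the rank and the Coxeter type of $K$ do not depend on $v$. The relative position of two crossing hyperplanes is also the same at all their common vertices. We write $K<L$ if their types satisfy $K_v\subsetneq L_v$, and $K\perp L$ if $K_v\perp L_v$. The flip of $K$ does not change when we cross $K$, or a hyperplane $L$ with $L>K$ or $L\perp K$. The group
\[
 G_K=v\langle\sigma_J:J\subseteq K_v\rangle v^{-1}
\]
does not depend on $v\in N(K)$, and it preserves $K$. It is the generalized cactus group of the diagram $K_v$ by \cite[Proposition~2.2]{Kim}. If $K\perp L$, then $G_K$ and $G_L$ commute. Vertices at which $K$ has the same type are in one orbit of $\Stab(K)$, so this group has finitely many orbits on $N(K)$.

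If $S$ is a tube, there is a single hyperplane $\Sigma$ of type $S$, and it is adjacent to every vertex. All other hyperplanes are called \emph{proper}.

A hyperplane $K$ of central type has only one flip, which we call the \emph{reflection} $r_K$. It preserves exactly $K$ and the hyperplanes crossing $K$, and $C(r_K)=\Stab(K)$. In particular, two distinct reflections commute if and only if their hyperplanes cross. If $K$ is central and crosses $L$, then $r_K$ lies in $G_L$ when $K<L$, and it centralizes $G_L$ otherwise. A \emph{mirror} is a hyperplane of rank one. The reflections in mirrors are the conjugates of the $\sigma_s$.

\subsection{Frames}
Let $I\subseteq S$ be connected with $|I|\geq2$. The \emph{frame} of $I$ at $v$ is the set $F$ of mirrors adjacent to $v$ with types $s\in I$. If $I=K_v$, we also call it the frame of $K$ at $v$. Let $P(F)$ be the intersection of the carriers of these mirrors, and let $C(F)$ be the centralizer of their reflections.

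\begin{lemma}\label{lem:frame}
With this notation, the following hold.
\begin{enumerate}
\item At each $z\in P(F)$, the types of the mirrors in $F$ form a connected set $I_z$. The edges of $P(F)$ at $z$ are those whose type contains $I_z$ or is orthogonal to it. The group $C(F)$ has finitely many orbits on $P(F)$.
\item If an element permutes $F$ nontrivially, then it is not a reflection, and $I$ lies in a non-central tube.
\item Suppose that $I=K_v$. Then $K_z=I_z$ for all $z\in P(F)$, and the flip of $K$ is constant on $P(F)$. The group $C(F)$ centralizes $G_K$ and meets it in a finite group. Moreover, $\Stab(K)$ is the product of $G_K$ and the group of elements permuting $F$.
\item Suppose that $I=K_v$ is an edge with an odd label and lies in no larger tube. Then no element of $C(F)$ inverts $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tube compatible with all vertices of a connected set contains that set or is orthogonal to it. This gives the description of the edges. Vertices of $P(F)$ at which each mirror of $F$ has the same type are in one $C(F)$-orbit. This proves (1).

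Let $k$ permute $F$, and follow a path in $P(F)$ from $v$ to $kv$. The types of the mirrors change only when we cross a non-central tube containing $I_z$. They have returned to their initial values at $kv$ exactly when $k\in C(F)$. This proves (4) and the last assertion of (2). If $k=r_L$, then $L$ separates $v$ from $kv$. It therefore crosses $P(F)$ and every mirror of $F$, so $k\in C(F)$.

For (3), the hyperplanes at $v$ whose types lie in $I$ remain adjacent along $P(F)$, and their flips do not change. For $k\in C(F)$, they have the same types at $kv$ as at $v$. Hence $k$ commutes with their flips, which generate $G_K$. If also $k\in G_K$, then only $K$ can separate $v$ from $kv$, so the intersection is finite. Finally, an edge of $N(K)$ at a vertex of $P(F)$ either lies in $P(F)$ or has its flip in $G_K$. Thus $N(K)=G_K\,P(F)$, which gives the description of $\Stab(K)$.
\end{proof}

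\section{Escaping rays}\label{sec:rays}

\subsection{Height functions}
We use two kinds of \emph{height function} $\delta(z)=|\cS(z)|$ on the vertices of $X$.
\begin{itemize}
\item For an involution $g$, take $\cS(z)=\Sep(z,gz)$, and write $\delta_g$ for $\delta$. A hyperplane is \emph{neutral} if it is $g$-invariant.
\item For a convex set $Z$, crossed by $\Sigma$ if $\Sigma$ exists, let $\cS(z)$ consist of the hyperplanes separating $z$ from $Z$. A hyperplane is \emph{neutral} if it crosses $Z$.
\end{itemize}
A hyperplane $K$ adjacent to $z$ is \emph{rising} at $z$ if crossing it increases $\delta$. This happens exactly when $K$ is not neutral and $K\notin\cS(z)$. A \emph{floor} at $z$ is a proper hyperplane in $\cS(z)$ that is adjacent to $z$. After crossing a rising hyperplane, we are at a vertex where it is a floor. We record two properties.
\begin{itemize}
\item[(H1)] A hyperplane adjacent to $z$ that osculates with a floor at $z$ is rising. Hence $\delta$ tends to infinity along every path that leaves a floor.
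\item[(H2)] Let $K$ be rising at $z$, and let $L$ be adjacent to $z$ and cross $K$. Then $K$ is still rising after we cross $L$, unless $\delta=\delta_g$ and $L=gK$. In that case, $K$ crosses every floor at $z$.
\end{itemize}
Indeed, two members of $\cS(z)$ adjacent to $z$ cross. A neutral hyperplane adjacent to $z$ has a carrier that also meets $Z$, or contains $gz$, so it crosses or equals each floor. This gives (H1). Crossing $L$ changes $\cS(z)$ only by $L$, or by $L$ and $gL$. If $L=gK$, then $K$ is adjacent to both $z$ and $gz$. This gives (H2).

An \emph{escaping ray} is an infinite path whose edges are all rising and dual to mirrors. By (H1), every rising mirror starts one: alternate between its type and an adjacent vertex of $S$. Two escaping rays are \emph{equivalent} if, for every $R$, their tails are joined by a path in $\{\delta>R\}$ that crosses no neutral hyperplane.

We often name the hyperplanes at a given vertex by their types. Two mirrors $u,w$ rising at $z$ are \emph{linked} in either of the following cases:
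\begin{itemize}
\item they cross, and $w\neq gu$ if $\delta=\delta_g$;
\item they osculate, and the hyperplane $\{u,w\}$ is rising at $z$.
\end{itemize}

\begin{lemma}\label{lem:rays}
\leavevmode
\begin{enumerate}
\item Let $(z,z')$ be dual to a hyperplane $J$ of rank at least two. If a mirror in the frame of $J$ at $z$ is rising, then there are escaping rays from $z$ and $z'$ that start with this mirror and stay at distance one from each other.
\item Escaping rays from $z$ that start with equal or linked mirrors are equivalent.
\item If $z$ has a floor, then escaping rays from $z$ exist and are all equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $u$ be the rising mirror and choose $w\in J_z$ adjacent to $u$. The ray with types $u,w,u,w,\ldots$ is escaping and lies in $N(J)$. Its parallel copy across $J$ is escaping by (H2).

We prove (2) and (3) for a fixed $R$, by downward induction on $\delta(z)$. There is nothing to prove if $\delta(z)>R$. Every rising edge at $z$ ends at a higher vertex with a floor. By induction, the class of a ray from $z$ therefore depends only on its first mirror. Let $u,w$ be linked. If they cross, (H2) gives rays starting with $u,w$ and with $w,u$ that have a common tail. If they osculate, apply (1) to the rising edge $(z,z')$ of type $\{u,w\}$, once for $u$ and once for $w$. The two resulting rays from $z'$ are equivalent by induction. This proves (2).

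Suppose that $z$ has a floor of type $I$. Choose $u\in S\setminus I$ adjacent to $I$. It is rising by (H1). Let $w$ be another rising mirror. If $w\perp u$, then $u,w$ are linked by (H2), because $u$ osculates with the floor. Otherwise, $\{u,w\}$ is incompatible with $I$, since $I\neq w$. It is then rising, and $u,w$ are again linked. This proves (3).
\end{proof}

\subsection{Centralizers of reflections}
We use the rank rigidity theorem of Caprace and Sageev \cite[Theorems~A and~6.3]{CS} in the following form. A group acting properly and cocompactly on an unbounded, essential, irreducible CAT(0) cube complex contains a contracting isometry $c$. Every nontrivial power of such an element has a virtually cyclic centralizer.

\begin{lemma}\label{lem:centralizer}
Let $r$ be the reflection in a mirror $H$.
\begin{enumerate}
\item No finite-index subgroup of $C(r)$ preserves a proper hyperplane crossing $H$.
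\item The only involution of $G$ that centralizes a finite-index subgroup of $C(r)$ is $r$.
\item The group $C(r)$ is not virtually cyclic, and no infinite cyclic subgroup of $C(r)$ is normalized by a finite-index subgroup. If two commuting subgroups with finite intersection generate a finite-index subgroup of $C(r)$, then one of them is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a proper hyperplane crossing $H$. By Lemma~\ref{lem:contract}(2), every vertex of $N(H)\cap N(K)$ starts a path in $N(H)$ that leaves $K$. Since $C(r)$ is cocompact on $N(H)$, this proves (1).

Let $h$ be an involution as in (2). Then $\delta_h$ is bounded on $N(H)$. If $hK\neq K$, then $K$ is a floor at some vertex of $N(H)$, which contradicts (H1). Thus, $h$ preserves every hyperplane crossing $H$. We may assume that $r=\sigma_s$. Then $h=h\cdot1$ is adjacent to all hyperplanes with types in $\Lambda(s)$ at the identity. By Lemma~\ref{lem:contract}(2), only $H$ and $\Sigma$ cross the intersection of their carriers. Hence $h\in\{\sigma_s,\sigma_S,\sigma_s\sigma_S\}$. In the last two cases, $\omega_S$ would fix each member of $\Lambda(s)$. As $|S|\geq3$, it would fix all of $S$, although $S$ is non-central. This proves (2).

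Let $Y$ be the cube complex $H$, with the interval factor dual to $\Sigma$ removed if $\Sigma$ exists. The group $C(r)$ acts properly and cocompactly on $Y$. The paths above show that $Y$ is essential. Its links are not joins, by Lemma~\ref{lem:contract}(2), so it is irreducible. Let $c\in C(r)$ be contracting.

Suppose that $C(r)$ is virtually cyclic. Then each hyperplane of $Y$ is compact and separates the two ends of $Y$. The set $\Lambda(s)$ has at least three members. They cannot be pairwise incompatible, as they would bound three disjoint unbounded halfspaces. So two members are compatible, and at least one of these is a mirror. Its reflection exchanges the ends of $Y$, but it preserves each side of the other member. This is absurd.

If an infinite cyclic subgroup were virtually normal, it would be commensurable with $\langle c\rangle$, and $C(r)$ would be virtually cyclic. Finally, let $A,B$ be infinite subgroups as in (3), and write $c^n=ab$ with $n\geq1$, $a\in A$, $b\in B$. If $a$ and $b$ have infinite order, they generate $\mathbb Z^2$. If $a$ has finite order, a power of $c$ lies in $B$. It is centralized by the infinite group $A$ and generates a subgroup meeting $A$ trivially. The case of $b$ is symmetric. In each case, a power of $c$ has a centralizer that is not virtually cyclic.
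\end{proof}

\subsection{Transfer along an isomorphism}
Primes refer to a second system $(W',S')$.

\begin{lemma}\label{lem:transfer}
Let $\varphi:G\to G'$ be an isomorphism, let $K$ be a hyperplane of $X$, and let $a\in G$ have bounded displacement on $N(K)$. For large $R$, the preimage under $\varphi$ of each component of $\{z\in X':d(z,\varphi(a)z)>R\}$ lies on one side of $K$.
\end{lemma}
\begin{proof}
The map $\varphi$ is equivariant and bi-Lipschitz on vertices. If adjacent vertices of $X'$ have preimages on opposite sides of $K$, these preimages are uniformly close to $N(K)$. The displacement of $\varphi(a)$ at these vertices is then uniformly bounded.
\end{proof}

\begin{lemma}\label{lem:line}
Let $s,t\in S$ be adjacent, and let $g$ be an involution that commutes with no involution of $\langle\sigma_s,\sigma_t\rangle$. For every $R$ and all large $n$, the vertices $(\sigma_s\sigma_t)^n$ and $(\sigma_t\sigma_s)^n$ lie in the same component of $\{\delta_g>R\}$.
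\end{lemma}
\begin{proof}
The vertices in $\langle\sigma_s,\sigma_t\rangle$ form a line, and none of its mirrors is neutral. Let $z$ minimize $\delta_g$ on this line. Its two halves from $z$ are escaping rays by (H1). If $z$ has a floor, Lemma~\ref{lem:rays}(3) applies.

Otherwise, $gz=z\sigma_S$, and $g$ acts on the hyperplanes adjacent to $z$ through $\omega_S$. The mirrors $s,t$ are linked unless $\omega_S$ exchanges them. In that case, $S$ has type $A_{2m}$ with $m\geq2$, and the other neighbor of $t$ is linked to both $s$ and $t$. Now apply Lemma~\ref{lem:rays}(2).
\end{proof}

\section{Images of adjacent generators}\label{sec:pairs}

Fix an isomorphism $\varphi:G\to G'$. A hyperplane is \emph{terminal} if its type is a central tube of rank at least two that is compatible only with its own subtubes. Call $s\in S$ \emph{tame} if $r_s=\varphi(\sigma_s)$ is the reflection in a mirror or in a terminal hyperplane of $X'$. We denote that hyperplane by $H_s$. The next section shows that every vertex is tame, using the following result.

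\begin{proposition}\label{prop:pairs}
Let $s,t$ be adjacent tame vertices.
\begin{enumerate}
\item If $m_{st}$ is even, then $H_s$ and $H_t$ osculate.
\item Let $m_{st}$ be odd. Suppose that the set of vertices outside $\{s,t\}$ that are adjacent to exactly one of $s,t$ is empty or contains a tame vertex. Then $H_s$ and $H_t$ are osculating mirrors.
\end{enumerate}
\end{proposition}

\subsection{The bridge}
Let $s,t$ be adjacent and tame, and put $D=\langle r_s,r_t\rangle$. Since $r_s,r_t$ do not commute, $H_s$ and $H_t$ are disjoint. Their $D$-translates form a bi-infinite chain of disjoint hyperplanes, whose reflections are the involutions of $D$.

The \emph{outer halfspace} of $H_s$ is its side not containing $H_t$, and conversely for $H_t$. Let $Z$ be the union of the shortest geodesics between the two outer halfspaces. By the bridge lemma \cite[Section~2]{CFI}, the set $Z$ is convex and is the product of an interval and a convex set. The hyperplanes crossing the interval are $H_s$, $H_t$, and those separating them. We call these \emph{axial}. The hyperplanes crossing the other factor are those crossing both $H_s$ and $H_t$. We call these \emph{transverse}. Every axial hyperplane crosses every transverse one.

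Let $Z_0$ be the part of $Z$ between $H_s$ and $H_t$. A \emph{fiber} is the intersection of $Z_0$ with a copy of the interval.

\begin{lemma}\label{lem:axial}
Every hyperplane separating $H_s$ from $H_t$ is non-central. In particular, it is not a mirror.
\end{lemma}
\begin{proof}
If such a hyperplane $K$ is central, then $r_K$ commutes with no involution of $D$. For large $n$, the vertices $(r_sr_t)^n$ and $(r_tr_s)^n$ lie on opposite sides of $K$. Lemma~\ref{lem:transfer}, applied to $\varphi^{-1}$, $K$, and $r_K$, contradicts Lemma~\ref{lem:line} for $g=\varphi^{-1}(r_K)$.
\end{proof}

For the rest of this section, we use the height function $\delta=d(\,\cdot\,,Z)$.

\begin{lemma}\label{lem:connected}
For every $v\in Z_0$, escaping rays from $v$ exist and are all equivalent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:axial}, the mirrors at $v$ give a partition $S'=S_1\sqcup S_2\sqcup S_3$. Here $S_1$ consists of the rising mirrors, $S_2$ of the transverse mirrors, and $S_3$ of those equal to $H_s$ or $H_t$. Note that $S_2\perp S_3$. Some axial hyperplane is adjacent to $v$. It is proper, so it does not cross every mirror at $v$, and $S_2\neq S'$. As $S'$ is connected and $|S_3|\leq2$, we conclude that $S_1\neq\emptyset$.

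Suppose that $S_1=S^+\sqcup S^-$, with both parts nonempty and no links between them. For $u\in S^+$ and $w\in S^-$, the set $\{u,w\}$ is then a tube whose hyperplane $L$ crosses $Z$.

We claim that $L$ is axial. Otherwise, $L$ is adjacent to the whole fiber through $v$. Move along this fiber toward $H_s$. Each hyperplane that we meet crosses $L$ and is not a mirror, so it also crosses the mirrors $u$ and $w$. At the end of the fiber, $H_s$ crosses $L$ and differs from $u,w$, so it crosses them too. The same holds for $H_t$. Then $u$ is transverse, a contradiction.

The axial hyperplanes adjacent to $v$ fall into two families, according to the outer halfspace that they separate from $v$. The members of one family pairwise cross. A family containing $H_s$ or $H_t$ has no other member. The tubes $\{u,w\}$ above are pairwise incompatible, so
\[
 |S^+|\,|S^-|\leq2-|S_3|,\qquad\text{and hence}\qquad |S_1|+|S_3|\leq3 .
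\]
Each member of $S_2$ is compatible with all these tubes, so $S_2\perp S_1$. Connectedness gives $S_2=\emptyset$ and $|S'|\leq3$, a contradiction. Thus, the link relation connects $S_1$, and Lemma~\ref{lem:rays}(2) applies.
\end{proof}

\subsection{Barriers}
If $z$ lies between $H_s$ and $H_t$, then
\begin{equation}\label{eq:displacement}
 \delta(z)\leq d(r_sz,r_tz)=d(z,r_sr_tz).
\end{equation}
Indeed, a hyperplane $K\in\cS(z)$ misses $H_s$ or $H_t$. In the first case $r_sK$ separates $r_sz$ from $r_tz$, and in the second case $r_tK$ does. The hyperplanes obtained in this way are distinct.

Let $\hh$ be the hyperplane of $X$ of type $\{s,t\}$ at the identity. By Lemma~\ref{lem:frame}(3), its stabilizer normalizes $\langle\sigma_s,\sigma_t\rangle$. Hence $\sigma_s\sigma_t$ has bounded displacement on $N(\hh)$. Escaping rays from $Z_0$, and the paths joining equivalent rays, stay between $H_s$ and $H_t$. By \eqref{eq:displacement} and Lemmas~\ref{lem:transfer} and~\ref{lem:connected}, the tails of all escaping rays from $v\in Z_0$ have preimages on the same side of $\hh$. Denote this side by $\side(v)$. An edge of $Z_0$ is a \emph{barrier} if its endpoints have different sides.

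Let $k\in G'$ preserve the pair $\{H_s,H_t\}$. Then $\varphi^{-1}(k)$ preserves $\hh$, and we call $k$ \emph{reversing} if $\varphi^{-1}(k)$ inverts $\hh$. This is equivalent to $\side(kv)\neq\side(v)$ for one, and then every, $v\in Z_0$. The involution
\[
 x=\varphi(\sigma_{\{s,t\}})
\]
is reversing, so barriers exist. A reversing involution $\rho$ has the following properties.
\begin{itemize}
\item[(R1)] A finite-index subgroup of $C(\rho)$ normalizes $D$.
\item[(R2)] If $k\in C(\rho)$, then $kDk^{-1}$ equals $D$ or commutes with $D$.
\item[(R3)] If $u\notin\{s,t\}$ is adjacent to $s$ or $t$, then $\varphi(\sigma_u)\notin C(\rho)$.
\end{itemize}
To see this, put $h=\varphi^{-1}(\rho)$. Its centralizer permutes the finite set $\Inv(h)\ni\hh$. Two distinct members of this set of rank two are orthogonal. This gives (R1) and (R2). For (R3), the mirror of $\sigma_u$ lies on one side of $\hh$, so it is moved by $h$.

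\begin{lemma}\label{lem:barrier}
Suppose that $H_s,H_t$ are not a pair of osculating mirrors. Let $J$ be the hyperplane of a barrier, and let $\rho$ be its flip at an endpoint $v$. Then $J$ has rank at least two, and $J$ and all mirrors of its frame at $v$ are transverse. The group $G_J$ centralizes $D$, and $\rho$ is reversing.
\end{lemma}
\begin{proof}
If $J$ were a mirror, it would be transverse by Lemma~\ref{lem:axial}. Then $\rho=r_J$ would centralize $D$ and be reversing. By (R1), this contradicts Lemma~\ref{lem:centralizer}(3).

By Lemma~\ref{lem:rays}(1), no mirror in the frame of $J$ at $v$ is rising. Each is therefore transverse or equal to $H_s$ or $H_t$. If one were $H_s$, a neighboring mirror in the frame would osculate with it and would have to be $H_t$. This case is excluded, and the same applies to $H_t$. So $D$ centralizes the frame. By Lemma~\ref{lem:frame}(3), it centralizes $G_J$ and preserves $J$. Hence $J$ is transverse. Finally, $\rho\in G_J$ exchanges the endpoints of the barrier.
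\end{proof}

Keep this notation. The frame of $J$ at $v$ is adjacent to every vertex of the fiber through $v$, and the flip of $J$ is $\rho$ along this fiber.

\begin{lemma}\label{lem:corank}
Let $K,L$ be osculating axial hyperplanes adjacent to a vertex $v_0$ of this fiber. Then $K_{v_0}=J_{v_0}[y]$ for some $y\in S'$.
\end{lemma}
\begin{proof}
Both $K$ and $L$ cross the frame of $J$, so each is orthogonal to $J$ or greater than $J$. Suppose that the conclusion fails. This means that $K\perp J$ and $K$ is not a mirror, or that $K>J$ and their ranks differ by at least two. Neither condition depends on the vertex.

Choose $y\in K_{v_0}\setminus L_{v_0}$ adjacent to $L_{v_0}$. Then $J_{v_0}[y]$ is a proper subtube of $K_{v_0}$, and it is incompatible with $L_{v_0}$ by Lemma~\ref{lem:contract}(1). Cross its hyperplane, and repeat the construction with this hyperplane in place of $L$. We obtain a path $v_0,v_1,\ldots$ in $N(J)\cap N(K)$ that leaves $L$ and stays on one side of $K$. The flip of $J$ is $\rho$ throughout.

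Pass to a subsequence on which the types of $J$ and $K$ are constant. The elements $v_nv_m^{-1}$ then commute with $\rho$ and preserve each side of $K$. By (R1), after passing to a further subsequence, they normalize $D$. They therefore preserve the chain of $D$-translates of $H_s$ and $H_t$. Since they preserve each side of $K$, they fix both $H_s$ and $H_t$. Hence they permute the finitely many axial hyperplanes. It follows that $d(v_n,N(L))$ is bounded on the subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gate}
Let $K$ separate $H_s$ from $H_t$ and osculate with $H\in\{H_s,H_t\}$. Then $K>J$, and their ranks differ by one. Every hyperplane crossing both $K$ and $H$ crosses or equals $J$.
\end{lemma}
\begin{proof}
Both $K$ and $H$ are adjacent to the corresponding end $z$ of the fiber. By Lemmas~\ref{lem:axial} and~\ref{lem:corank}, we have $K_z=J_z\cup\{w\}$ and $H_z=J_z[y]$ for some $w,y$. Since these tubes are incompatible, a proper subtube of $K_z$ containing $w$ is incompatible with $H_z$. Consequently, a tube compatible with both $K_z$ and $H_z$ is compatible with or equal to $J_z$.

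The same description holds at every vertex of $N(K)\cap N(H)\cap N(J)$. By induction along paths, the convex set $N(K)\cap N(H)$ lies in $N(J)$. Every hyperplane crossing $K$ and $H$ crosses this set, by the Helly property.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pairs}}
We first treat an edge that extends to an induced path.

\begin{lemma}\label{lem:path}
Suppose that a tame vertex $u\neq s$ is adjacent to $t$ but not to $s$. Then $H_s$ and $H_t$ osculate.
\end{lemma}
\begin{proof}
Suppose not, and take $J,\rho$ as in Lemma~\ref{lem:barrier}. The reflection $r_u$ does not lie in $G_J$, since it does not commute with $r_t$. It does not centralize $G_J$, by (R3). Hence $H_u$ neither crosses nor equals $J$.

Let $K'$ separate $H_s$ from $H_t$ and osculate with $H_s$. As $H_u$ crosses $H_s$, Lemma~\ref{lem:gate} shows that $H_u$ does not cross $K'$. Thus, $K'$ separates $H_u$ from $H_t$. Choose a hyperplane $K$ osculating with $H_t$ that equals $K'$ or separates $K'$ from $H_t$. Then $K$ separates $H_t$ from both $H_s$ and $H_u$.

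Now apply Lemma~\ref{lem:barrier} to the pair $t,u$. We obtain a hyperplane $J'$ that crosses $K$ and $H_t$, such that $r_u$ centralizes $G_{J'}$. Lemma~\ref{lem:gate}, applied to both pairs, shows that $J'$ crosses or equals $J$. It also shows that both are less than $K$ and have rank one less than $K$. Two such hyperplanes of rank at least two can be neither orthogonal nor properly nested. Hence $J'=J$, and $r_u$ centralizes $G_J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}(2)]
Suppose that $H_s,H_t$ are not osculating mirrors. By Lemma~\ref{lem:barrier}, some reversing element centralizes $D$. By Lemma~\ref{lem:frame}(4), the edge $\{s,t\}$ lies in a larger tube. Tubes are trees, so some third vertex is adjacent to exactly one of $s,t$. By hypothesis, we may choose it tame. Lemma~\ref{lem:path} shows that $H_s,H_t$ osculate.

The element $x$ exchanges $H_s$ and $H_t$, so both are terminal. Then $N(H_s)$ is a single orbit of $G_{H_s}$. For $v\in Z_0=N(H_s)\cap N(H_t)$, we also have $xv\in Z_0$. Hence $x\in G_{H_s}$, and $x$ preserves $H_s$, a contradiction.
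\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}(1)]
Suppose that $H_s,H_t$ do not osculate. The involution $x$ preserves both, and so it preserves the convex set $Z_0\cap N(H_s)$. By Lemma~\ref{lem:inv}, this set contains an $x$-invariant cube whose hyperplanes form $\Inv(x)$. They are all transverse. Since $x$ is reversing, the cube has a barrier. Take $J,\rho,v$ as in Lemma~\ref{lem:barrier} for this barrier. By Lemma~\ref{lem:frame}(3), $x$ centralizes the centralizer of $D$. In particular, it preserves each mirror in the frame of $J$ at $v$.

Let $K\neq H_s$ be an axial hyperplane adjacent to $v$. It is non-central, and $K_v=J_v\cup\{w\}$ by Lemma~\ref{lem:gate}. Any two such hyperplanes cross, but two distinct tubes of this form are incompatible. So $K$ is unique, and $xK=K$. It follows that $K$, $H_s$, and the mirrors of the frame have the same types at $xv$ as at $v$.

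We claim that $J$ is central. Suppose not. Crossing $J$ permutes the types of the frame nontrivially. The other members of $\Inv(x)$ cross the frame, so each is orthogonal to $J$ or greater than $J$. Some member $L$ must be greater than $J$, to undo the permutation. Every such $L$ crosses $K$, and so $L>K$. It also crosses $H_s$. If $H_s$ were terminal, we would have $K_v\subset L_v\subset(H_s)_v$, although $K$ and $H_s$ osculate. Thus, $H_s$ is a mirror. Its type $a$ at $v$ is orthogonal to $J_v$ and adjacent to $w$, so $a\in L_v$. In particular, $K_v\cup\{a\}$ is spherical.

Travel from $v$ to $xv$ by first crossing all members greater than $J$. This changes the types in $K_v\cup\{a\}$ by a diagram isomorphism $\theta$. The members orthogonal to $J$ are orthogonal to $K$, and crossing them changes none of the types under consideration. Crossing $J$ changes only the types of its frame. Therefore, $\theta$ is an automorphism of $K_v\cup\{a\}$ that fixes $a$ and $w$ and is nontrivial on $J_v$. Here $a$ is a leaf and $w$ has valence two. By the classification, this diagram has type $D_n$ with $n\geq5$. Then $K$ has type $D_{n-1}$ and $J$ has type $D_{n-2}$, where $D_3=A_3$. One of them is central, a contradiction. This proves the claim.

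By (T2), the flip $k$ of $K$ at $v$ now commutes with $\rho$. The hyperplanes $H_s$ and $kH_s$ lie on opposite sides of $K$, so their reflections do not commute. By (R2), $k$ normalizes $D$. Since it inverts $K$, it exchanges $H_s$ and $H_t$. Thus, $\varphi^{-1}(k)$ exchanges $\sigma_s$ and $\sigma_t$. An edge with an even label lies in no non-central tube, so this contradicts Lemma~\ref{lem:frame}(2).
\end{proof}

We will use the following consequence, also for $\varphi^{-1}$.

\begin{corollary}\label{cor:frame}
Let $F$ be the frame of a simply laced tube of rank at least three. If $\varphi$ sends the reflections of $F$ to reflections in mirrors, then these mirrors form a frame with the same underlying graph.
\end{corollary}
\begin{proof}
After conjugating, we may assume that $F$ is based at the identity. Every edge of the tube lies in an induced path with three vertices. By Proposition~\ref{prop:pairs}(2), adjacent vertices give osculating mirrors. Nonadjacent vertices give crossing mirrors. The Helly property provides a common vertex.
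\end{proof}

\section{Images of the generators indexed by vertices}\label{sec:images}

We now show that every vertex is tame. The results of this section apply equally to $\varphi^{-1}$.

\begin{lemma}\label{lem:trichotomy}
Let $s\in S$ and $g=\varphi(\sigma_s)$. One of the following holds.
\begin{enumerate}
\item[(a)] The element $g$ is the reflection in a mirror.
\item[(b)] There is a proper hyperplane $T\in\Inv(g)$ of rank at least three such that $g$ centralizes a frame of $T$ and $G_T$ has finite index in $C(g)$. In this case, $\sigma_s$ commutes with no other conjugate of itself.
\item[(c)] The system $(W',S')$ has type $D_n$ with $n$ odd, and $g$ is conjugate to $\sigma_{S'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:transfer} to $\sigma_s$ and its mirror. For large $R$, the element $g$ preserves no component of $\{\delta_g>R\}$. Fix such an $R$, use the height function $\delta_g$, and let $v$ minimize it.

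Suppose first that $\Inv(g)=\{\Sigma\}$. Then $gv=v\sigma_{S'}$, and $g$ acts on the hyperplanes adjacent to $v$ through $\omega_{S'}$. Assume that $S'$ has type $A_n$ or $E_6$. Let $u$ be an end of its longest path, and let $w$ be the neighbor of $u$. Then $w$ is linked to both $u$ and $gu$. Let $\gamma$ be an escaping ray from $v$ that starts with $u$. The parallel copy of $g\gamma$ across $\Sigma$ is an escaping ray from $v$ that starts with $gu$. It is equivalent to $\gamma$. So $g$ preserves the component containing the tail of $\gamma$, a contradiction. This leaves (c).

Otherwise, every vertex $z$ on a geodesic from $v$ to $gv$ has a floor. By Lemma~\ref{lem:rays}(3), it determines a component $U(z)$ of $\{\delta_g>R\}$. Since $U(gv)=gU(v)\neq U(v)$, the component changes along some edge $(z,z')$. Its hyperplane $T$ belongs to $\Inv(g)$. If $T$ is a mirror, then $r_T$ centralizes a finite-index subgroup of $C(g)$. Lemma~\ref{lem:centralizer}(2), transported by $\varphi$, gives $g=r_T$.

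Suppose that $T$ is not a mirror. By Lemma~\ref{lem:rays}(1), no mirror in its frame $F$ at $z$ is rising. In particular, $T$ is proper. As $\cS(z)=\Inv(g)$, every mirror of $F$ is $g$-invariant. By Lemma~\ref{lem:frame}(3), the subgroups $G_T$ and $C(g)\cap C(F)$ commute, have finite intersection, and generate a finite-index subgroup of $C(g)$. The group $G_T$ is infinite, so it has finite index by Lemma~\ref{lem:centralizer}(3). It is not virtually cyclic, so $T$ has rank at least three.

Finally, let $g'=kgk^{-1}$ commute with $g$. By Lemma~\ref{lem:inv}, either $kT=T$ or $kT\perp T$. In the second case, the reflections of the frame $kF$ all centralize $G_T$, contrary to Lemma~\ref{lem:centralizer}(2). In the first case, $g'$ centralizes $G_T$, and the same lemma gives $g'=g$.
\end{proof}

\begin{lemma}\label{lem:noc}
Case (c) does not occur.
\end{lemma}
\begin{proof}
We first show that, in type $D_n$ with $n$ odd, at most two conjugates of $\sigma_S$ can pairwise commute. Finitely many such conjugates generate a finite group, which stabilizes a cube \cite[Section~2.2]{Kim}. By Lemma~\ref{lem:inv}, each of them is $z\sigma_Sz^{-1}$ for a vertex $z$ of this cube. We may assume that one of these vertices is the identity. The types of the cube at the identity then form an $\omega_S$-invariant compatible family $\mathcal A$. Each $z$ is a product of generators $\sigma_I$ with $I\in\mathcal A$ \cite[Lemma~2.4]{Kim}.

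Let $a,b$ be the two leaves exchanged by $\omega_S$. The only tubes that are moved by $\omega_S$ and are compatible with their images are $a$ and $b$. If $a,b\notin\mathcal A$, all the $\sigma_I$ commute with $\sigma_S$. If $a,b\in\mathcal A$, the other $\sigma_I$ commute with $\sigma_S$ and with $\sigma_a\sigma_b$. In both cases, $z\sigma_Sz^{-1}\in\{\sigma_S,\sigma_a\sigma_b\sigma_S\}$.

Now suppose that (c) holds for $s$. The generators $\sigma_{s'}$ with $s'\in S'$ are all conjugate, and three of them pairwise commute. So neither (b) nor (c) holds for $\varphi^{-1}$ and any $s'$. By Corollary~\ref{cor:frame}, the preimages of the $\sigma_{s'}$ are the reflections of a frame. The element $\varphi^{-1}(\sigma_{S'})$ permutes this frame nontrivially, and it is a conjugate of $\sigma_s$. This contradicts Lemma~\ref{lem:frame}(2).
\end{proof}

\begin{lemma}\label{lem:terminal}
In case (b), the hyperplane $T$ is terminal of type $B_n$, $F_4$, $H_3$, or $H_4$, and $g=r_T$.
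\end{lemma}
\begin{proof}
Let $F$ be the frame of $T$ centralized by $g$. Suppose that $T$ is simply laced. The reflections of $F$ are conjugate, and two of them commute. By Lemmas~\ref{lem:trichotomy} and~\ref{lem:noc} and Corollary~\ref{cor:frame}, their preimages are the reflections of a frame $\widehat F$ in $X$ with the same graph. Each subframe of type $A_3$ is permuted nontrivially by a flip. By Lemma~\ref{lem:frame}(2) and (T1), all labels of $\widehat F$ are therefore $3$.

Since $\sigma_s\in C(\widehat F)$, its mirror crosses $P(\widehat F)$. At some vertex, it is thus orthogonal to the type of $\widehat F$. Hence $\widehat F$ is the frame of a proper hyperplane $\widehat T$ crossing this mirror, and
\[
 G_T\cong G_{\widehat T}\leq C(\sigma_s).
\]
The generalized cactus group of a finite irreducible system is virtually the fundamental group of a closed aspherical manifold \cite{DJS98,DJS03}. So $G_{\widehat T}$ and $C(\sigma_s)$ are virtually fundamental groups of closed aspherical manifolds of the same dimension. An infinite-sheeted cover has no top-dimensional homology modulo $2$. Therefore, $G_{\widehat T}$ has finite index in $C(\sigma_s)$. This contradicts Lemma~\ref{lem:centralizer}(1).

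Thus, $T$ has one of the listed types, and every tube containing its type is central. The reflection $r_T$ centralizes $G_T$. So would the flip of any hyperplane orthogonal to $T$ or greater than $T$. By Lemma~\ref{lem:centralizer}(2), we have $r_T=g$, and there are no such hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1) and (2)]
By Lemmas~\ref{lem:trichotomy}--\ref{lem:terminal}, every vertex of $S$ is tame. For nonadjacent $s,t$, the hyperplanes $H_s,H_t$ cross. For adjacent $s,t$, they osculate by Proposition~\ref{prop:pairs}. By the Helly property, some vertex $v$ is adjacent to all the $H_s$. Take $k=v^{-1}$ and $T_s=(H_s)_v$. If $s$ lies on an edge with an odd label, then $H_s$ is a mirror by Proposition~\ref{prop:pairs}(2). Together with Lemma~\ref{lem:terminal}, this gives (2).
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:A}}{Proof of Theorem A}}\label{sec:iso}

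\subsection{Rank at least four}
Let both systems have rank at least four, and normalize $\varphi$ so that $\varphi(\sigma_s)=\sigma_{T_s}$ for all $s$. Write
\[
 \II=S_o\sqcup\mathcal N\sqcup\mathcal C.
\]
Here $S_o$ is the set of vertices lying on an edge with an odd label, $\mathcal N$ is the set of non-central tubes, and $\mathcal C$ is the set of the remaining central tubes. By (T1) and (T2), members of $\mathcal N$ are subsets of $S_o$, and $J*I=I$ whenever $I\in\mathcal C$.

\begin{lemma}\label{lem:noncentral}
The map $s\mapsto T_s$ restricts to an isomorphism of graphs $\beta:S_o\to S_o'$. It induces a bijection $\mathcal N\to\mathcal N'$, and $\beta\omega_J=\omega_{\beta(J)}\beta$ on each $J\in\mathcal N$.
\end{lemma}
\begin{proof}
The map is injective and preserves adjacency and nonadjacency. For $J\in\mathcal N$, the element $\varphi(\sigma_J)$ permutes the frame of $\beta(J)$ nontrivially. So $\beta(J)$ lies in a non-central tube. By (T1), it is an edge with an odd label if $|J|=2$, and it has the same type as $J$ otherwise. Thus, we have injections $S_o\to S_o'$ and $\mathcal N\to\mathcal N'$ that respect the automorphisms $\omega_J$. They are bijections, since $\varphi^{-1}$ gives injections in the other direction.
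\end{proof}

\begin{lemma}\label{lem:central}
For $I\in\mathcal C$, the element $\varphi(\sigma_I)$ is a product of generators $\sigma_K$ indexed by pairwise compatible central tubes. If $I\subset J\in\mathcal N$, then each of these tubes is compatible with $\beta(J)$.
\end{lemma}
\begin{proof}
We may assume that $|I|\geq2$. Let $\cT=\{T_s:s\in I\}$, and let $\mathcal A$ be the set of tubes compatible with every member of $\cT$. The incompatibility graph on $\cT$ is connected, so each $K\in\mathcal A$ contains all members of $\cT$ or none. We call these tubes \emph{large} and \emph{small}, respectively. Subtubes of a small tube belong to $\mathcal A$.

If a large tube exists, no member of $\cT$ is terminal. Then $\cT$ is the vertex set of a tube $I'$. If a large tube $K$ is non-central, then $I\subseteq\beta^{-1}(K)$. By (T2), the tubes $I$ and $I'$ have type $D_{2n}$, and $\omega_K$ permutes $\cT$ nontrivially. In every case, $\sigma_K$ permutes the hyperplanes of the members of $\cT$. Hence the intersection $P$ of their carriers is the Cayley graph of $\langle\sigma_K:K\in\mathcal A\rangle$. The centralizer $C$ of $\{\sigma_T:T\in\cT\}$ has finite index in this group. By Lemma~\ref{lem:frame}(3), the element $g=\varphi(\sigma_I)$ is central in $C$. So $\delta_g$ is bounded on $P$.

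Call $K\in\mathcal A$ a \emph{cone point} if it is compatible with all other members of $\mathcal A$. We claim that a cone point $K\neq I'$ is maximal in $\mathcal A$. Suppose that $K\subsetneq L\in\mathcal A$, and choose $y\in L\setminus K$ adjacent to $K$. Then $\{y\}$, if $L$ is small, or $I'[y]$, if $L$ is large, is a member of $\mathcal A$ incompatible with $K$. This proves the claim. In particular, $L*K=K$ for every cone point $K$ and every other $L\in\mathcal A$. Its hyperplane therefore has type $K$ at every vertex of $P$.

Each hyperplane in $\Sep(1,g)$ crosses $P$, and it belongs to $\Sep(z,gz)$ for an endpoint $z$ of one of its edges in $P$. If its type at $z$ were incompatible with some member of $\mathcal A$, alternating between the two types would give a path in $P$ leaving a floor. This contradicts (H1). So $g$ is a product of commuting generators $\sigma_K$ indexed by cone points.

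Suppose that one of these cone points $K$ is non-central. Every other factor is indexed by $I'$ or by a tube orthogonal to $K$. If $K$ is small, all other factors are orthogonal to $K$, and $g$ permutes the frame of $K$ nontrivially. But the reflections of this frame lie in $C$. If $K$ is large, then $g$ permutes $\cT$ nontrivially, although $g\in C$. Hence all factors are central.

Finally, if $I\subset J\in\mathcal N$, then $\beta(J)\in\mathcal A$, so it is compatible with each central cone point.
\end{proof}

\begin{proposition}\label{prop:tubeiso}
If both systems have rank at least four and $G\cong G'$, then there is a tube isomorphism $\II\to\II'$.
\end{proposition}
\begin{proof}
The abelianization of $G$ is a vector space over $\mathbb F_2$. It has a basis indexed by the classes of the equivalence relation generated by $I\sim J*I$. Each class lies in $S_o$, lies in $\mathcal N$, or is a single member of $\mathcal C$. Let $V$ be the span of $S_o\cup\mathcal C$ modulo the span of $S_o$. It has basis $\mathcal C$. By Lemmas~\ref{lem:noncentral} and~\ref{lem:central}, applied to $\varphi$ and $\varphi^{-1}$, we obtain an isomorphism $V\to V'$. A nonzero term in its determinant gives a bijection $\beta:\mathcal C\to\mathcal C'$ such that $\sigma_{\beta(I)}$ is a factor of $\varphi(\sigma_I)$. Together with Lemma~\ref{lem:noncentral}, this defines a bijection $\beta:\II\to\II'$. For every central $I$, the involution $\varphi(\sigma_I)$ inverts the hyperplane of type $\beta(I)$ at the identity.

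Let $I,J$ be compatible. If both belong to $S_o\cup\mathcal N$, Lemma~\ref{lem:noncentral} shows that their images are compatible and that $\beta$ respects $*$. Otherwise, say $I\in\mathcal C$. Then $*$ is trivial on this pair. It is also trivial on the image pair, provided that this pair is compatible. We check compatibility in three cases.

If $J$ is central, then $\sigma_I,\sigma_J$ commute, and Lemma~\ref{lem:inv} applies. Suppose next that $J\in\mathcal N$ and that $I\perp J$ or $I\supset J$. Then $\sigma_I$ commutes with $\sigma_s$ for all $s\in J$. By Lemma~\ref{lem:inv}, the tube $\beta(I)$ is compatible with every vertex of $\beta(J)$, and hence with $\beta(J)$. The remaining case $I\subset J\in\mathcal N$ is covered by Lemma~\ref{lem:central}.

Thus, $\beta$ injects the compatible pairs of $\II$ into those of $\II'$. By symmetry, these two finite sets have the same size. So $\beta^{-1}$ also preserves compatibility.
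\end{proof}

\subsection{Small ranks and reducible systems}
We define $G$ and $\II$ in the same way for irreducible $2$-spherical systems of smaller rank. In rank one, $G$ is trivial. In rank two, it is infinite dihedral \cite[Proposition~7.1]{Kim}.

In rank three, the tubes other than $S$ form a cycle under compatibility. It has length six if the diagram is a triangle and length five if it is a path. So $G$ acts faithfully, properly, and cocompactly on a plane tiled by squares, with six or five squares at each vertex. The vertex stabilizers are trivial, except in type $A_3$, where they have order two. Hence $G$ is the group of a compact hyperbolic $2$-orbifold. In particular, the centralizers of its involutions are virtually cyclic.

\begin{lemma}\label{lem:rank3}
Proposition~\ref{prop:tubeiso} holds for all systems of rank at least three.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:centralizer}(3), a system of rank three and one of larger rank give nonisomorphic groups. Assume that both ranks are three. The Euler characteristic of $G$ is $-1/2$ for a triangle, $-1/8$ in type $A_3$, and $-1/4$ for any other path.

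Outside type $A_3$, the set $\II$ is determined up to tube isomorphism by the shape of the diagram and the number $j$ of odd labels. For a path, the abelianization has rank $5,4,3$ when $j=0,1,2$. For a triangle, it has rank $6,5,4,4$ when $j=0,1,2,3$. For a triangle with $j=2$, the group contains $(\ZZ)^2$. For $j=3$, its finite subgroups have order at most two by \cite[Theorem~B]{Kim}.
\end{proof}

\begin{lemma}\label{lem:indecomposable}
In rank at least two, $G$ has trivial center and is not a nontrivial direct product.
\end{lemma}
\begin{proof}
This is standard for the groups of ranks two and three. Let the rank be at least four. Finite subgroups of $G$ are $2$-groups \cite[Lemma~2.5]{Kim}. A nontrivial finite normal subgroup would thus contain an involution with a finite-index centralizer, contrary to Lemma~\ref{lem:centralizer}(2). By Lemma~\ref{lem:centralizer}(3), there is no central element of infinite order either.

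Suppose that $G=A\times B$ with both factors nontrivial, and hence infinite. Both coordinates of $\sigma_s$ centralize $C(\sigma_s)$. By Lemma~\ref{lem:centralizer}(2), $\sigma_s$ lies in one factor, say $A$. So does $\sigma_t$ for a neighbor $t$ of $s$. By Lemma~\ref{lem:centralizer}(3), the group $B$ has finite index in $C(\sigma_s)$. It is centralized by $\sigma_t$, contrary to Lemma~\ref{lem:centralizer}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $(2)\Rightarrow(1)$ is clear. Suppose that $C_W\cong C_{W'}$. By Lemma~\ref{lem:indecomposable}, the center of $C_W$ is $\langle\sigma_S\rangle$ if $S$ is a central tube, and is trivial otherwise. Hence $S$ is a central tube if and only if $S'$ is, and $G\cong G'$.

The group $G$ is finite exactly in rank one, and infinite virtually cyclic exactly in rank two. In rank two, the center determines the parity of the label, and therefore the presentation. In higher ranks, Lemma~\ref{lem:rank3} gives a tube isomorphism $\II\to\II'$. If $S$ is central, extend it by $S\mapsto S'$.
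\end{proof}

\begin{corollary}\label{cor:reducible}
Two $2$-spherical Coxeter systems of finite rank have isomorphic generalized cactus groups if and only if the following hold:
\begin{enumerate}
\item they have the same number of finite components with central longest element;
\item they have the same number of components of rank two;
\item their components of rank at least three can be matched so that the corresponding sets $\II$ admit tube isomorphisms.
\end{enumerate}
If both systems are simply laced, this happens if and only if their diagrams are isomorphic.
\end{corollary}
\begin{proof}
We have $C_W\cong(\ZZ)^m\times\prod_iG_{W_i}$, where $m$ is the number in (1) and $W_i$ runs over the components of rank at least two. A decomposition of a centerless group into finitely many directly indecomposable factors is unique. The first assertion follows from Lemmas~\ref{lem:rank3} and~\ref{lem:indecomposable}.

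Let both systems be simply laced. A component of rank at least four satisfies $S_o=S$, so it is recovered from $G_{W_i}$ by Lemma~\ref{lem:noncentral}. The types $A_2$, $A_3$, and $\widetilde A_2$ were distinguished above. The number $m$ then determines the number of isolated vertices.
\end{proof}

\section{Automorphisms and examples}\label{sec:out}

Let $(W,S)$ be irreducible and $2$-spherical of rank at least four. Let $\Aut_0(G)$ be the group of automorphisms fixing every $\sigma_s$. Take $\alpha\in\Aut_0(G)$ and a tube $I$ of rank at least two, with frame $F$ at the identity. Then $\alpha$ preserves $C(F)$. By Lemma~\ref{lem:frame}(3),
\begin{equation}\label{eq:alpha}
 \alpha(\sigma_I)\text{ permutes $F$ as $\sigma_I$ does, and it centralizes }C(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
There are finitely many possible families $(T_s)_{s\in S}$. By part (1), the image of $\Aut_0(G)$ therefore has finite index in $\Out(G)$.

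Fix $I$ and $F$ as above, and let $E$ be the group of elements that permute $F$ and centralize $C(F)$. The subgroup $E\cap C(F)$ is central and of finite index in $E$. By Schur's theorem, $[E,E]$ is finite, so the torsion elements of $E$ form a locally finite subgroup. This subgroup is finite, because finite subgroups of $G$ have bounded order \cite[Corollary~8.1]{Kim}. By \eqref{eq:alpha}, there are finitely many possibilities for $\alpha(\sigma_I)$. Hence $\Aut_0(G)$ and $\Out(G)$ are finite. If $C_W=G\times\ZZ$, then $\Out(C_W)\cong\operatorname{Hom}(G,\ZZ)\rtimes\Out(G)$ by Lemma~\ref{lem:indecomposable}, and this is also finite.
\end{proof}

\begin{corollary}\label{cor:ADE}
Let $\Gamma$ be a connected simply laced diagram of finite or affine type with at least four vertices. Then $\Out(G_W)\cong\Aut(\Gamma)/\langle\omega_S\rangle$ in finite type, and $\Out(C_W)\cong\Aut(\Gamma)$ in affine type.
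\end{corollary}
\begin{proof}
By Theorem~\ref{thm:B}, every automorphism is a product of an inner automorphism, a diagram automorphism, and some $\alpha\in\Aut_0(G)$. Take $I,F$ as above, and put $g=\alpha(\sigma_I)$. By \eqref{eq:alpha}, the function $\delta_g$ is bounded on $P(F)$.

Every proper connected subset of $S$ is a tube. Let $K$ be a proper hyperplane crossing $P(F)$, other than the hyperplane of $I$. By Lemma~\ref{lem:contract}(1), each vertex of $P(F)\cap N(K)$ starts a path in $P(F)$ that leaves $K$. By (H1), $g$ preserves $K$ and does not invert it. Hence $g\in\{\sigma_I,\sigma_S,\sigma_I\sigma_S\}$, where the last two occur only if $S$ is a tube.

In that case, taking $I=S$ gives $\alpha(\sigma_S)=\sigma_S$. So $g\neq\sigma_S$ for $I\neq S$. If $g=\sigma_I\sigma_S$, then $\omega_S$ fixes $I$ pointwise by \eqref{eq:alpha}. It also preserves every $I[y]$, by the preceding paragraph. Then $\omega_S$ is trivial, which is false. Thus, $\alpha$ is the identity.

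Finally, an element inducing a diagram automorphism permutes the frame of $S$. By Lemma~\ref{lem:frame}(1), it is $1$ or $\sigma_S$.
\end{proof}

We close with three examples that show the limits of the main theorems. A path is denoted by its sequence of labels.

\begin{example}\label{ex:rank}
Let $m\geq6$. Let $S$ be the path $(6,3,3,m,6)$ on the vertices $1,\ldots,6$, and let $S'$ be the path $(4,3,3,m)$ on the vertices $1,\ldots,5$. The only tubes of $S$ that are not tubes of $S'$ are $\{5,6\}$ and $\{6\}$. The only tubes of $S'$ that are not tubes of $S$ are $\{1,2,3\}$ and $\{1,2,3,4\}$, of types $B_3$ and $B_4$. All four are central and lie in no non-central tube. The assignment
\[
 \{5,6\}\longmapsto\{1,2,3\},\qquad \{6\}\longmapsto\{1,2,3,4\},
\]
extended by the identity, is a tube isomorphism. Indeed, among the common tubes, the first pair is compatible exactly with $\{5\}$ and the subtubes of $\{1,2,3\}$. The second pair is compatible exactly with the subtubes of $\{1,2,3,4\}$. Thus, $C_W\cong C_{W'}$ although the ranks differ, and the exception in Theorem~\ref{thm:B}(2) occurs.
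\end{example}

\begin{example}
Take the simply laced triangle $a,b,c$, and attach a fourth vertex $s$ to $c$. The tube $\{a,b\}$ is compatible only with $a$, $b$, and $s$. Hence $\sigma_{\{a,b\}}\mapsto\sigma_{\{a,b\}}\sigma_s$ defines an automorphism fixing all other generators. So an isomorphism need not be conjugate to one induced by a tube isomorphism.
\end{example}

\begin{example}
In type $\widetilde A_2$, eliminating two of the generators indexed by vertices gives
\[
 C_W=\langle a,x,y,z\mid a^2=x^2=y^2=z^2=1,\ [a,zyx]=1\rangle .
\]
Conjugating $x$ and $y$ by $yx$, while fixing $a$ and $z$, defines an automorphism. No nontrivial power of it is inner, as one sees in the quotient $\ZZ*\ZZ*\ZZ$ obtained by killing $a$. Therefore, Theorem~\ref{thm:B}(3) fails in rank three.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGP} P.~Bellingeri, E.~Godelle, and L.~Paris, \emph{Trickle groups}, arXiv:2412.04932.

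\bibitem{Bonnafe} C.~Bonnaf\'e, \emph{Cells and cacti}, Int. Math. Res. Not. (2016), 5775--5800.

\bibitem{CM} P.-E.~Caprace and B.~M\"uhlherr, \emph{Reflection rigidity of $2$-spherical Coxeter groups}, Proc. Lond. Math. Soc. \textbf{94} (2007), 520--542.

\bibitem{CP} P.-E.~Caprace and P.~Przytycki, \emph{Bipolar Coxeter groups}, J. Algebra \textbf{338} (2011), 35--55.

\bibitem{CS} P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem{CarrDevadoss} M.~Carr and S.~Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{CD} R.~Charney and M.~Davis, \emph{When is a Coxeter system determined by its Coxeter group?}, J. London Math. Soc. \textbf{61} (2000), 441--461.

\bibitem{CFI} I.~Chatterji, T.~Fern\'os, and A.~Iozzi, \emph{The median class and superrigidity of actions on CAT(0) cube complexes}, J. Topol. \textbf{9} (2016), 349--400.

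\bibitem{DJS98} M.~Davis, T.~Januszkiewicz, and R.~Scott, \emph{Nonpositive curvature of blow-ups}, Selecta Math. \textbf{4} (1998), 491--547.

\bibitem{DJS03} M.~Davis, T.~Januszkiewicz, and R.~Scott, \emph{Fundamental groups of blow-ups}, Adv. Math. \textbf{177} (2003), 115--179.

\bibitem{Fioravanti} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem{FHM} W.~N.~Franzsen, R.~B.~Howlett, and B.~M\"uhlherr, \emph{Reflections in abstract Coxeter groups}, Comment. Math. Helv. \textbf{81} (2006), 665--697.

\bibitem{Genevois} A.~Genevois, \emph{Cactus groups from the viewpoint of geometric group theory}, arXiv:2212.03494.

\bibitem{GenevoisQuandle} A.~Genevois, \emph{Beyond graph products and cactus groups: quandle products of groups}, preprint, 2025.

\bibitem{Green} E.~R.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

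\bibitem{HK} A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

\bibitem{HRT} R.~B.~Howlett, P.~J.~Rowley, and D.~E.~Taylor, \emph{On outer automorphism groups of Coxeter groups}, Manuscripta Math. \textbf{93} (1997), 499--513.

\bibitem{KimKim} Jan Kim and Junseok Kim, \emph{Maximal ranks of free abelian subgroups of generalized cactus groups associated with finite Coxeter systems}, arXiv:2610.27716.

\bibitem{Kim} Junseok Kim, \emph{Classification of finite subgroups of generalized cactus groups}, arXiv:2610.27721.

\bibitem{Losev} I.~Losev, \emph{Cacti and cells}, J. Eur. Math. Soc. \textbf{21} (2019), 1729--1750.

\bibitem{MRT} M.~Mihalik, K.~Ruane, and S.~Tschantz, \emph{Local connectivity of right-angled Coxeter group boundaries}, J. Group Theory \textbf{10} (2007), 531--560.

\bibitem{Radcliffe} D.~G.~Radcliffe, \emph{Rigidity of graph products of groups}, Algebr. Geom. Topol. \textbf{3} (2003), 1079--1088.

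\bibitem{Scott} R.~Scott, \emph{Right-angled mock reflection and mock Artin groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4189--4210.

\end{thebibliography}

\end{document}
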